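# A short proof of the stochastic description of Brownian motions on star graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobrowski and Pilipenko represented Brownian motion on a star graph, with a non-local Feller–Wentzell condition at the center, by independent Brownian motions and subordinators run on balanced clocks. We derive their theorem directly from Itô's formula, without approximating processes, Walsh's process or the half-line theory. The argument treats all admissible boundary conditions at once and also proves the generation theorem.

## 1. Introduction

### 1.1. Boundary conditions of Feller and Wentzell

Feller [9] and Wentzell [20] determined the boundary conditions that a diffusion on a half-line can obey. On a star graph these conditions read as follows.

Let $\mathcal K=\{1,\dots,k\}$, and let $S_{\rm can}$ be the union of the nonnegative coordinate half-axes of $\mathbb R^k$, called edges. Adding a point $\infty_i$ to each edge gives a compact space $S$. For $f\in C(S)$, let $f_i$ be its restriction to the $i$th edge, viewed as a function on $[0,\infty)$.

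Let $C^2(S)$ consist of the $f\in C(S)$ such that each $f_i$ is twice continuously differentiable, $f_i''$ has a finite limit at infinity, and $f_i''(0)$ does not depend on $i$. For such $f$, put $\Delta f=\frac12f''\in C(S)$. Since $f$ is bounded, $\Delta f(\infty_i)=0$.

Fix $\alpha,\gamma\ge0$, a vector $\beta\in[0,\infty)^k$, and a Borel measure $m$ on $S_{\rm can}\setminus\{0\}$ with $\int(1\wedge|x|)\,m(dx)<\infty$. We assume throughout that

$$\alpha+\sum_i\beta_i>0\qquad\text{or}\qquad m\text{ is infinite}.\tag{1.1}$$

The operator $\mathfrak G=\mathfrak G_{\alpha,\beta,\gamma,m}$ is the restriction of $\Delta$ to the kernel of

$$Ff=\alpha\Delta f(0)-\sum_i\beta_if_i'(0)+\gamma f(0)-\int[f-f(0)]\,dm,\qquad f\in C^2(S).\tag{1.2}$$

The integral converges because $f-f(0)$ is bounded and is $O(|x|)$ near $0$.

### 1.2. Stochastic construction

On the half-line, the paths of the process generated by $\mathfrak G$ were constructed by Itô and McKean [11]. Kostrykin, Potthoff and Schrader [12] treated star graphs with $m=0$. Werner [21] treated general $m$, starting from Walsh's process and verifying the strong Markov property by hand. Following ideas from multi-armed bandits [14, 1], Bayraktar, Zhang and Zhang [2] obtained Walsh diffusions by running one process per edge, each on its own clock. Bobrowski and Pilipenko [5] combined such clocks with jumps from the center.

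Their construction uses three independent objects on a complete probability space:

- a $k$-dimensional Brownian motion $B$ starting at $x\in S_{\rm can}$ (we write $\mathsf E_x$ for expectation; a random starting point is handled by conditioning);
- a Poisson point process $\Pi$ on $[0,\infty)\times S_{\rm can}$ with mean measure $dl\times m$;
- an exponential variable $\zeta$ with parameter $\gamma$, where $\zeta=\infty$ if $\gamma=0$.

Put

$$U(l)=l\beta+\sum_{(u,y)\in\Pi,\ u\le l}y,\qquad \mathcal L_i(s)=\max_{u\le s}\,(-B_i(u))\vee0,\qquad U_i^{-1}(a)=\inf\{l:U_i(l)>a\}.$$

The main result of [5], Theorem 8.1 there, is the following.

**Theorem 1.1** (Bobrowski and Pilipenko). *Let $m$ be infinite, and let the $i$th edge have infinite measure whenever $\beta_i=0$. Almost surely there is a unique family of continuous, nondecreasing, nonnegative functions $T_i$, $i\in\mathcal K$, such that*

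$$\sum_iT_i(t)=t,\quad t\ge0,\qquad\text{and}\qquad L:=U_i^{-1}\circ\mathcal L_i\circ T_i\ \text{ does not depend on }i.\tag{1.3}$$

*Moreover:*

*(a) The process $W$ with coordinates $W_i=(B_i+U_i\circ U_i^{-1}\circ\mathcal L_i)\circ T_i$ is a Feller process in $S_{\rm can}$ generated by $\mathfrak G_{0,\beta,0,m}$, and $L$ is a local time of $W$ at $0$.*

*(b) Let $A_\alpha(t)=t+\alpha L(t)$. The process equal to $W\circ A_\alpha^{-1}(t)$ while $L\circ A_\alpha^{-1}(t)<\zeta$, and undefined afterwards, is a Feller process generated by $\mathfrak G_{\alpha,\beta,\gamma,m}$.*

As in [5], a local time at $0$ is a continuous additive functional that grows only when the process is at $0$.

### 1.3. The goal of the paper

We give a short proof of Theorem 1.1, including the fact that $\mathfrak G$ is a Feller generator. The only earlier proof we know is that of [5], which occupies Sections 4–8 there. It starts from Walsh's process, slows it down, kills it, and concatenates copies to reach finite $m$. It then passes to infinite $m$ twice, once for resolvents and once for compositions of paths in the Skorokhod space.

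Our argument has three steps.

1. The clocks $T_i$ and $L$ solve a system of inequalities in which each source of noise is consulted only up to the reading of its own clock. Hence each clock is an ordinary stopping time, once all the other sources are revealed in advance.
2. Itô's formula, applied edge by edge, produces the functional (1.2) in the coefficient of $L$.
3. The resolvent equation can be solved by hand. Inserting its solution into Itô's formula gives both the generation theorem and the Markov property.

Several ingredients have precedents. Inverting the sum of the inverse local times, and excluding their common jumps, is taken from [2] and [5, Sections 6 and 10]. The form $B_i\circ T_i+U_i\circ L$ appears in [5] and comes from Pilipenko's generalized Skorokhod problem [15, 16]. Kurtz [13] related multi-parameter time changes to martingale problems, and filtrations that reveal all coordinates but one are standard in multi-parameter theory [6]. Itô formulae for continuous processes on graphs are in [10, 3]. Step 3 adapts [8, Theorem 4.4.1], and our treatment of the local time uses the classical energy estimate for additive functionals [4, Chapter IV]. The contribution here is that step 1 lets these tools act on the final process directly.

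### 1.4. Organization of the paper

Section 2 lists the textbook facts we use, and Section 3 solves the resolvent equation. Section 4 proves a representation valid under (1.1) alone and deduces Theorem 1.1. Section 5 records two corollaries, and Section 6 is a synopsis.

## 2. Preliminaries

### 2.1. Feller semigroups

A Feller semigroup is a strongly continuous semigroup of positive contractions in $C(S)$. We use the Hille–Yosida theorem [8, Chapter 1] in this form. Suppose $\mathfrak G$ is densely defined and, for each $\lambda>0$, the operator $\lambda-\mathfrak G$ has an inverse $R_\lambda\ge0$ defined on $C(S)$ with $\|\lambda R_\lambda\|\le1$. Then $\mathfrak G$ generates a Feller semigroup $(e^{t\mathfrak G})_{t\ge0}$ whose Laplace transform is $R_\lambda$.

### 2.2. Martingales and measurability

From stochastic calculus [17, Chapters I and II] we need optional sampling at bounded stopping times, integration by parts, and Doob's inequality $\mathsf E\sup_tM(t)^2\le4\,\mathsf E[M](\infty)$ for local martingales starting at $0$.

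We also need Itô's formula. Let $Y=N+V$, where $N$ is a continuous local martingale and $V$ is adapted, càdlàg and nondecreasing, with continuous part $V^c$. For $\varphi\in C^2(\mathbb R)$,

$$\varphi(Y(t))-\varphi(Y(0))=\int_0^t\varphi'(Y)\,d(N+V^c)+\tfrac12\int_0^t\varphi''(Y)\,d[N]+\sum_{0<s\le t}[\varphi(Y(s))-\varphi(Y(s-))].$$

Finally, we use the measurable projection theorem [7, III.44]. If $(\Omega,\mathcal G,\mathsf P)$ is complete, then the projection on $\Omega$ of any set in $\mathcal G\otimes\mathcal B(\mathbb R^d)$ belongs to $\mathcal G$.

### 2.3. Subordinators and passage times

The coordinates $U_i$ are independent subordinators, because they use the points of $\Pi$ lying over disjoint edges. If $\beta_i>0$ or the $i$th edge has infinite measure, then $U_i$ is almost surely strictly increasing and unbounded. We write $\xi(l)=U(l)-U(l-)\in S_{\rm can}$ for the jumps of $U$. Define

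$$\tau_i(l)=\inf\{s\ge0:B_i(s)+U_i(l)<0\},\qquad\tau(l)=\alpha l+\sum_i\tau_i(l),$$

with $\tau_i(0-)=\tau(0-)=0$. The $\tau_i$ are independent, almost surely finite, nondecreasing and right-continuous. By continuity of $B_i$,

$$B_i(s)+U_i(l)\ge0\quad\text{for }s\le\tau_i(l),\qquad\text{with equality at }s=\tau_i(l).\tag{2.1}$$

For $\lambda>0$, let $e_\lambda(x)=e^{-\sqrt{2\lambda}\,|x|}$. Conditioning on $U_i$ and using the Laplace transform of a Brownian passage time, we get

$$\mathsf E_xe^{-\lambda\tau_i(l)}=\mathsf E e^{-\sqrt{2\lambda}(x_i+U_i(l))}=\exp\Big(-\sqrt{2\lambda}\,(x_i+\beta_il)-l\int_{i\text{th edge}}(1-e_\lambda)\,dm\Big).\tag{2.2}$$

## 3. The resolvent equation on a star graph

Put

$$\psi(\lambda)=\alpha\lambda+\sqrt{2\lambda}\sum_i\beta_i+\int(1-e_\lambda)\,dm.$$

By (1.1), $\psi(\lambda)>0$, and $\psi(\lambda)\to\infty$ as $\lambda\to\infty$. The function $e_\lambda$ belongs to $C^2(S)$, and

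$$\Delta e_\lambda=\lambda e_\lambda,\qquad Fe_\lambda=\gamma+\psi(\lambda).\tag{3.1}$$

**Lemma 3.1.** *For every $\lambda>0$ and $g\in C(S)$ there is an $f\in\mathcal D(\mathfrak G)$ with $\lambda f-\mathfrak Gf=g$.*

*Proof.* Let

$$h_i(y)=\frac1{\sqrt{2\lambda}}\int_0^\infty\big(e^{-\sqrt{2\lambda}|y-z|}-e^{-\sqrt{2\lambda}(y+z)}\big)g_i(z)\,dz.$$

Then $h_i(0)=0$, $h_i(\infty)=g(\infty_i)/\lambda$ and $\lambda h_i-\frac12h_i''=g_i$. In particular $h_i''(0)=-2g(0)$ for all $i$, so the $h_i$ form a function $h\in C^2(S)$. By (3.1), we may take

$$f=h-\frac{Fh}{Fe_\lambda}\,e_\lambda.\qquad\square\tag{3.2}$$

## 4. Stochastic analysis

### 4.1. A representation of the process

For $t\ge0$, consider the following system in the unknowns $l,s_1,\dots,s_k\ge0$:

$$\tau_i(l-)\le s_i\le\tau_i(l),\quad i\in\mathcal K,\qquad\qquad\alpha l+\sum_is_i=t.\tag{4.1}$$

**Theorem 4.1.** *Assume (1.1). Almost surely, for every $t\ge0$, system (4.1) has a unique solution $(L(t),T_1(t),\dots,T_k(t))$. Define $W$ by*

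$$W_i=B_i\circ T_i+U_i\circ L,\qquad i\in\mathcal K.$$

*Let $X(t)=W(t)$ while $L(t)<\zeta$, and leave $X$ undefined afterwards. Then $\mathfrak G$ is a Feller generator, $X$ is a Markov process in $S_{\rm can}$ with semigroup $(e^{t\mathfrak G})_{t\ge0}$, and $L\wedge\zeta$ is a local time of $X$ at $0$.*

The points $\infty_i$ are traps, as in [5]. Here $L$, $T_i$ and $W$ depend on $\alpha$, since the delay at the center is built into (4.1). The objects of Theorem 1.1 will turn out to be those with $\alpha=0$. The measure $m$ may be finite, and the $U_i$ need not be strictly increasing.

### 4.2. Three lemmas

The first lemma describes the paths.

**Lemma 4.2.** *The following hold almost surely.*

*(a) System (4.1) has a unique solution for every $t$. The functions $L$ and $T_i$ are continuous and nondecreasing, and start at $0$.*

*(b) $W$ is a càdlàg path in $S_{\rm can}$ starting at $x$. For each $i$, the measures $dL$ and $dT_j$, $j\ne i$, vanish on $\{t:W_i(t)>0\}$.*

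*(c) $W$ jumps exactly at the times $\tau(l-)$ with $\xi(l)\ne0$, and such a jump leads from $0$ to $\xi(l)$.*

*Proof.* Two facts hold almost surely.

First, $\tau$ is strictly increasing and unbounded. This is clear if $\alpha>0$. Otherwise, by (1.1), some $U_i$ is strictly increasing and unbounded. Since $B_i(\tau_i(l))=-U_i(l)$, so is $\tau_i$.

Second, no two of the $\tau_i$ jump at the same $l\ge0$. Indeed, (2.2) is continuous in $l$, so $\tau_i$ almost surely does not jump at a given $l>0$. For $j\neq i$, the process $\tau_j$ is independent of $\tau_i$ and has countably many jumps, so the two have no common jump in $(0,\infty)$. Also, by (2.2), $\tau_i(0)=0$ almost surely unless $x_i>0$, and $x_i>0$ for at most one $i$.

(a) By the first fact, the intervals $I_l=[\tau(l-),\tau(l)]$, $l\ge0$, partition $[0,\infty)$. Summing the inequalities in (4.1) gives $t\in I_l$, which determines $l$. By the second fact, all but at most one of the intervals $[\tau_j(l-),\tau_j(l)]$ are single points. So there is exactly one choice of the $s_j$.

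Explicitly, on $I_l$ we have $L=l$, and $T_j=\tau_j(l)$ whenever $\tau_j$ does not jump at $l$. The remaining clock $T_i$, if there is one, runs from $\tau_i(l-)$ to $\tau_i(l)$ at unit speed. Hence all the clocks are nondecreasing and start at $0$. The function $L$ maps onto $[0,\infty)$, so it is continuous. The $T_i$ are Lipschitz by the equation in (4.1).

(b) By (a), $W$ is càdlàg and $W(0)=x$. By (2.1), $W_i\ge0$. If $W_i(t)>0$, then $T_i(t)<\tau_i(L(t))$ by (2.1) again, so $\tau_i$ jumps at $L(t)$. This can happen for only one $i$, so $W(t)\in S_{\rm can}$. It also shows that $\{W_i>0\}$ is covered by the countably many intervals $I_l$ for which $\tau_i$ jumps at $l$. On each of them $L$ and the $T_j$, $j\ne i$, are constant.

(c) We have $L(t)\ge l$ if and only if $t\ge\tau(l-)$. Therefore

$$U(L(t))=\beta L(t)+\sum_{l:\ \tau(l-)\le t}\xi(l),\tag{4.2}$$

which gives the times and sizes of the jumps. By (2.1), $W(\tau(l'))=0$ for all $l'$. As $l'\uparrow l$, the times $\tau(l')$ increase strictly to $\tau(l-)$. So the left limit of $W$ at $\tau(l-)$ is $0$. $\square$

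From now on we delete the exceptional null set from $\Omega$. For an $m$-integrable Borel function $\phi$ with $\phi(0)=0$, let

$$J_\phi(l)=\sum_{u\le l}\phi(\xi(u))-l\int\phi\,dm.$$

This is a centered Lévy process. The next lemma shows that running each source of noise on its own clock preserves martingales.

**Lemma 4.3.** *There is a filtration $(\mathcal F_t)$, satisfying the usual conditions and independent of $\zeta$, for which*

- *$L$, $U\circ L$ and the $T_i$ are adapted;*
- *$B_i\circ T_i$ is a continuous local martingale with quadratic variation $T_i$;*
- *each $J_\phi\circ L$ is a local martingale.*

*Proof.* Write $Z_0=U$, $T_0=L$, $s_0=l$, and $Z_i=B_i$ for $i\in\mathcal K$. Let $\mathbf T=(T_0,\dots,T_k)$. For $i=0,\dots,k$, let $(\mathcal G^i_r)_{r\ge0}$ be the usual augmentation of

$$\sigma\big(Z_i(u),\ u\le r;\ \text{ the whole paths of }Z_j,\ j\ne i\big).$$

By independence, $J_\phi$ is a $\mathcal G^0$-martingale. Likewise, for $i\in\mathcal K$, both $B_i(s)$ and $B_i(s)^2-s$ are $\mathcal G^i$-martingales.

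Fix $i$, $t\ge0$, $r>0$ and a Borel set $\Gamma\subset[0,\infty)^{k+1}$. The event $\{\mathbf T(t)\in\Gamma,\ T_i(t)<r\}$ is the projection on $\Omega$ of

$$H=\{(\omega,\mathbf s):\ \mathbf s\in\Gamma,\ s_i<r,\ \mathbf s\text{ solves (4.1)}\}.$$

If $i=0$, the definition of $H$ involves only the values $\tau_j(l)$ with $l<r$, and these are $\mathcal G^0_r$-measurable. If $i\ge1$, then $H$ does not change when $\tau_i$ is replaced by $\tau_i\wedge r$. The values of $\tau_i\wedge r$ and of $\tau_j$, $j\neq i$, are $\mathcal G^i_r$-measurable.

All these processes are càdlàg in $l$, so in both cases $H\in\mathcal G^i_r\otimes\mathcal B(\mathbb R^{k+1})$. By the projection theorem,

$$\{\mathbf T(t)\in\Gamma,\ T_i(t)<r\}\in\mathcal G^i_r.$$

Thus $T_i(t)$ is a $\mathcal G^i$-stopping time, and the whole vector $\mathbf T(t)$ is $\mathcal G^i_{T_i(t)}$-measurable. Define

$$\mathcal F_t=\bigcap_{i=0}^k\mathcal G^i_{T_i(t)}.$$

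The clocks are continuous and nondecreasing, so this is a filtration satisfying the usual conditions. It is independent of $\zeta$, and $\mathbf T$ is adapted to it.

Let $N$ be a càdlàg process adapted to the natural filtration of $Z_i$, and let $0<n\le\infty$. The variable $N(T_i(t)\wedge n)$ is $\mathcal G^i_{T_i(t)}$-measurable. For $j\ne i$ it is also $\mathcal G^j_{T_j(t)}$-measurable, because $T_i(t)$ is, and the whole path of $N$ is $\mathcal G^j_0$-measurable. Hence it is $\mathcal F_t$-measurable.

Suppose in addition that $N$ is a $\mathcal G^i$-martingale and $n<\infty$. By optional sampling, $N(T_i(t)\wedge n)$ is a martingale for $(\mathcal G^i_{T_i(t)})$, and therefore for the smaller filtration $(\mathcal F_t)$. So $N\circ T_i$ is a local martingale, localized by the times $\inf\{t:T_i(t)\ge n\}$. Taking for $N$ the processes $U$, $J_\phi$, $B_i(s)$ and $B_i(s)^2-s$ gives the assertions. $\square$

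The third lemma is the identity from which the theorem follows.

**Lemma 4.4.** *For each $f\in C^2(S)$, the process*

$$M^f(t)=f(W(t))-f(x)-\int_0^t\Delta f(W(s))\,ds+\big(Ff-\gamma f(0)\big)L(t)$$

*is a local martingale.*

*Proof.* Extend $f_i$ to a $C^2$ function on $\mathbb R$ and apply Itô's formula to $W_i=B_i\circ T_i+U_i\circ L$. By (4.2), the continuous part of $U_i\circ L$ is $\beta_iL$. By Lemma 4.2(b), $W=0$ almost everywhere for $dL$, and $W$ lies on the $i$th edge almost everywhere for $dT_i$. Lemma 4.2(c) describes the jumps. Therefore

$$\begin{aligned}f_i(W_i(t))-f_i(x_i)={}&\int_0^tf_i'(W_i)\,d(B_i\circ T_i)+\beta_if_i'(0)L(t)\\&+\int_0^t\Delta f(W)\,dT_i+\sum_{l\le L(t)}[f_i(\xi_i(l))-f(0)].\end{aligned}$$

Now sum over $i$. The function $\phi=f-f(0)$ satisfies $\phi(y)=\sum_i[f_i(y_i)-f(0)]$ on $S_{\rm can}$. So the left-hand sides add up to $f(W(t))-f(x)$, and the jump terms add up to $J_\phi(L(t))+L(t)\int\phi\,dm$. Since $\sum_idT_i=dt-\alpha\,dL$, the integrals of $\Delta f(W)$ add up to

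$$\int_0^t\Delta f(W(s))\,ds-\alpha\Delta f(0)L(t).$$

By (1.2), the total coefficient of $L(t)$ is $\gamma f(0)-Ff$. Hence

$$M^f(t)=\sum_i\int_0^tf_i'(W_i)\,d(B_i\circ T_i)+J_\phi(L(t)),$$

and Lemma 4.3 completes the proof. $\square$

### 4.3. Proof of Theorem 4.1

Let $\lambda>0$, $f\in\mathcal D(\mathfrak G)$ and $g=\lambda f-\mathfrak Gf$. We have $Ff=0$ and $f(W)\,dL=f(0)\,dL$. So Lemma 4.4 and integration by parts give

$$e^{-\lambda t-\gamma L(t)}f(W(t))+\int_0^te^{-\lambda s-\gamma L(s)}g(W(s))\,ds=f(x)+\int_0^te^{-\lambda s-\gamma L(s)}\,dM^f(s).$$

The left-hand side is bounded, so this local martingale is a bounded martingale. Conditioning its terminal value on $\mathcal F_t$ yields

$$e^{-\lambda t-\gamma L(t)}f(W(t))=\mathsf E_x\Big[\int_t^\infty e^{-\lambda s-\gamma L(s)}g(W(s))\,ds\ \Big|\ \mathcal F_t\Big].\tag{4.3}$$

**Step 1. The generator.** At $t=0$, formula (4.3) expresses $f$ through $g$ on the dense set $S_{\rm can}$. Together with Lemma 3.1, this shows that $\lambda-\mathfrak G$ has an inverse $R_\lambda$ defined on $C(S)$, and

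$$R_\lambda g(x)=\mathsf E_x\int_0^\infty e^{-\lambda s-\gamma L(s)}g(W(s))\,ds,\qquad x\in S_{\rm can}.$$

Hence $R_\lambda\ge0$ and $\|\lambda R_\lambda\|\le1$. By right-continuity of the paths, $\lambda R_\lambda g\to g$ pointwise on $S_{\rm can}$ as $\lambda\to\infty$. At the points $\infty_i$ we have $\lambda R_\lambda g=g$, because $\Delta f(\infty_i)=0$.

By dominated convergence, a finite signed measure on $S$ that annihilates $\mathcal D(\mathfrak G)$ therefore annihilates every $g\in C(S)$. So $\mathcal D(\mathfrak G)$ is dense, and $\mathfrak G$ is a Feller generator by the Hille–Yosida theorem.

**Step 2. The Markov property.** Let $g\in C(S)$, and let $\Theta$ be bounded and $\mathcal F_t$-measurable. By (4.3) with $f=R_\lambda g$, the two sides of

$$\mathsf E_x\big[\Theta\,e^{-\gamma L(t+s)}g(W(t+s))\big]=\mathsf E_x\big[\Theta\,e^{-\gamma L(t)}(e^{s\mathfrak G}g)(W(t))\big]$$

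have the same Laplace transform in $s$. Both are bounded and right-continuous in $s$, so they are equal for all $s\ge0$. Since $\zeta$ is independent of the filtration, this equality can be written as

$$\mathsf E_x\big[\Theta\,g(W(t+s));\ L(t+s)<\zeta\big]=\mathsf E_x\big[\Theta\,(e^{s\mathfrak G}g)(W(t));\ L(t)<\zeta\big].$$

On $\{L(t)<\zeta\}$, the past of $X$ up to time $t$ is the past of $W$. So $X$ is a Markov process with semigroup $(e^{s\mathfrak G})_{s\ge0}$.

**Step 3. The local time.** By Lemma 4.2, $L$ is continuous and grows only when $W=0$. It remains to show that it is an additive functional of the path. Put

$$\varepsilon=1/\psi(\lambda),\qquad Y=\varepsilon\,e_\lambda(W),\qquad K_\lambda(t)=\lambda\int_0^tY(s)\,ds.$$

By (3.1) and Lemma 4.4 with $f=\varepsilon e_\lambda$, the process $M=Y-Y(0)-K_\lambda+L$ is a local martingale. Since $0\le Y\le\varepsilon$, we have $|K_\lambda-L|\le|M|+\varepsilon$. Integration by parts for $Y^2$ gives

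$$[M](t)=Y(t)^2-Y(0)^2-2\int_0^tY(s-)\,dY(s)\le\varepsilon^2+2\varepsilon L(t)-2\int_0^tY(s-)\,dM(s).$$

Stop at $\rho_r=\inf\{t:L(t)\ge r\}$ and localize the last integral. Monotone convergence and Doob's inequality yield

$$\mathsf E_x\sup_{t\le\rho_r}M(t)^2\le4(\varepsilon^2+2r\varepsilon).$$

Choose $\lambda_n$ with $\psi(\lambda_n)\ge2^n$. This choice does not depend on $x$, and it makes the bounds summable. As $\rho_r\to\infty$ with $r$, we conclude that almost surely $K_{\lambda_n}(t)\to L(t)$ for all $t$. Stopping at the lifetime of $X$, we get

$$L(t)\wedge\zeta=\lim_{n\to\infty}\frac{\lambda_n}{\psi(\lambda_n)}\int_0^te_{\lambda_n}(X(s))\,ds,\qquad t\ge0,$$

where the integrand is $0$ when $X$ is undefined. The right-hand side depends only on the path of $X$ up to time $t$, and it is additive under shifts of the path. $\square$

### 4.4. Proof of Theorem 1.1

Under the hypotheses of Theorem 1.1, condition (1.1) also holds with $\alpha=0$. Each $U_i$ is strictly increasing, and hence so is each $\tau_i$. By strict monotonicity and right-continuity of $U_i$, and by (2.1),

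$$U_i^{-1}(\mathcal L_i(s))\le l\iff\mathcal L_i(s)\le U_i(l)\iff s\le\tau_i(l).$$

Applying this to $l$ and to all $l'<l$, we obtain

$$U_i^{-1}(\mathcal L_i(s))=l\iff\tau_i(l-)\le s\le\tau_i(l).$$

So (1.3) says precisely that $(L(t),T_1(t),\dots,T_k(t))$ solves (4.1) with $\alpha=0$ for every $t$. Lemma 4.2(a) gives existence and uniqueness of the $T_i$. Since

$$(B_i+U_i\circ U_i^{-1}\circ\mathcal L_i)\circ T_i=B_i\circ T_i+U_i\circ L,$$

part (a) is Theorem 4.1 with $\alpha=\gamma=0$.

For general $\alpha$, the vector $(L(u),T_1(u),\dots,T_k(u))$ solves (4.1) with $t=u+\alpha L(u)=A_\alpha(u)$. By uniqueness, the local time and the unkilled process of Theorem 4.1 are $L\circ A_\alpha^{-1}$ and $W\circ A_\alpha^{-1}$. This proves (b). $\square$

## 5. The $\lambda$-potential and convergence of semigroups

Two further results of [5], Theorem 9.1 and the convergence statement in Theorem 7.2, now follow quickly.

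**Corollary 5.1.** *In the setting of Theorem 4.1,*

$$\mathsf E_x\int_0^\infty e^{-\lambda t}\,d(L\wedge\zeta)(t)=\frac{e_\lambda(x)}{\gamma+\psi(\lambda)}.$$

*Proof.* By (2.2), $\mathsf E_xe^{-\lambda\tau(l)}=e_\lambda(x)e^{-l\psi(\lambda)}$. Since $L$ is the inverse of $\tau$, the left-hand side equals $\int_0^\infty e^{-\gamma l}\,\mathsf E_xe^{-\lambda\tau(l)}\,dl$. $\square$

**Corollary 5.2.** *Let $m_\varepsilon$ be the restriction of $m$ to $\{|x|\ge\varepsilon\}$, and let $\beta(\varepsilon)$ be vectors with positive coordinates converging to $\beta$ as $\varepsilon\to0$. Then the semigroups generated by $\mathfrak G_{\alpha,\beta(\varepsilon),\gamma,m_\varepsilon}$ converge strongly to $e^{t\mathfrak G}$, uniformly for $t$ in compact intervals.*

*Proof.* By dominated convergence, the corresponding functionals (1.2) converge to $F$ at every element of $C^2(S)$. By (3.2), the resolvents converge strongly to $R_\lambda$. By the Trotter–Kato theorem [8, Section 1.6], strong convergence of the resolvents of contraction semigroups to the resolvent of another such semigroup implies the asserted convergence. $\square$

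## 6. Synopsis

One system, (4.1), defines the clocks for every boundary condition satisfying (1.1). One identity, Lemma 4.4, then identifies the process. Applied to the solution of the resolvent equation, it gives the generator and the Markov property. Applied to $e_\lambda$, it shows that $L$ is a local time.

We have not revisited two results of [5] that lie outside its main theorem: the necessity of the boundary condition (1.2), and the comparison of $L$ with the symmetric local time.
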